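# Exact Spin-Wave Line Shapes in Entropy Stabilized Oxides

Claude

*Autonomous unpublished manuscript*

**Abstract.** Supercell simulations of Mg₀.₂Co₀.₂Ni₀.₂Cu₀.₂Zn₀.₂O find a coherent low-energy spin wave on top of an incoherent continuum. They do not determine the shape, width or weight of this line in an infinite crystal. Here we derive all three in the long-wavelength limit of linear spin-wave theory, with no expansion in the strength or concentration of the disorder. We first find the rhombohedral distortion needed for a collinear ground state. At large second neighbor exchange the threshold is $\Delta=2/5$ for a mixture of Co, Ni and Cu, and $\Delta=1$ once vacancies are present. For both kinds of alloy we then prove that the line is a Lorentzian of half width $v\omega^2/(32\pi\sqrt{\chi\det\rho})$, where $\rho$ is the spin stiffness, $\chi$ the transverse susceptibility and $v$ the variance of the net moment per site. We also obtain the small-anisotropy spin gap and the weight of the continuum.

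## I. INTRODUCTION

Mixing five binary oxides in equal parts produces the rock-salt compound Mg₀.₂Co₀.₂Ni₀.₂Cu₀.₂Zn₀.₂O (MgO-HEO) [1]. Two fifths of its cations are nonmagnetic, and the rest carry three different spins. It nevertheless orders antiferromagnetically with wave vector $(1/2,1/2,1/2)$ [2,3] and has gapped spin waves [4]. Coherent spin waves have since been seen in another entropy-driven mixed phase, YBaCuFeO₅ [5].

Berlijn *et al.* [6] studied MgO-HEO by linear spin-wave theory on supercells of up to 270 sites. They found that a rhombohedral distortion and a large second neighbor exchange favor the observed order. Their spectra show a coherent branch below an incoherent continuum, with a gap roughly proportional to the mean moment. They likened the scattering from unequal moments to that of phonons from unequal masses, which would give a width proportional to $\omega^4$.

The general theory of random antiferromagnets points to a different law. Harris and Kirkpatrick [7] related the spin-wave velocity to the stiffness and the transverse susceptibility, and showed that local ferrimagnetic fluctuations strongly affect the latter. Wan, Harris and Kumar [8] found a damping proportional to $k^{d-1}$ in $d$ dimensions at low concentrations of defects whose spin differs from that of the host. Gurarie and Chalker [9] explained this power by a scaling argument. Concentrated alloys have been treated in the coherent potential approximation [10]. On the rigorous side, Black, Drogin and Hernández [11] control the resolvent of the Anderson model beyond the scattering time, for a weak potential. We know of no exact line shape for an antiferromagnet in which every site scatters strongly.

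In this paper we obtain such a line shape for the model of Ref. [6]. Theorem 1 gives the distortion thresholds for the collinear ground state. Theorem 2, our main result, gives the position, shape, width and weight of the coherent line at full disorder strength. It covers Co₀.₃₃Ni₀.₃₃Cu₀.₃₃O at the exchange parameters of Ref. [6]. It covers MgO-HEO and Ni₀.₆Mg₀.₄O at exactly those distortions for which their ground state is collinear.

## II. METHODS

We use the face-centered cubic (FCC) lattice with cubic lattice constant 1, so there are four sites per unit volume. The moment sizes $S_x$ are independent and identically distributed, with finitely many values in $\{0\}\cup[1/2,3/2]$. The Hamiltonian is

$$H=-\sum_{\text{bonds}}J_{xy}\,\mathbf S_x\cdot\mathbf S_y-K\sum_x(S^z_x)^2 ,\qquad K\ge0. \tag{1}$$

The coupling is $J_1>0$ for nearest neighbors within a (111) plane, $J_1'=(1-\Delta)J_1$ for nearest neighbors in adjacent planes, and $J_2<0$ for second neighbors. There are three bond vectors $b$ of each type, up to sign. We set $j_b=J_1,\,-J_1',\,|J_2|$ for the three types.

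The collinear antiferromagnetic (AFM) state has signs $\sigma_x=e^{iQ\cdot x}$, with $Q=\pi(1,1,1)$. Writing $\mathbf S_x=\sigma_xS_x\mathbf n_x$ with $|\mathbf n_x|=1$, the classical energy is exactly

$$H-H_{\rm AFM}=\tfrac12\sum_{i=1}^3\langle n^i,Ln^i\rangle+K\sum_xS_x^2\,[1-(n^z_x)^2],\tag{2}$$

where $\langle u,Lu\rangle=\sum_{x,b}j_bS_xS_{x+b}|u(x+b)-u(x)|^2$.

For the dynamics we keep the infinite cluster $\mathcal C$ of magnetic ions joined by nonzero couplings, since finite clusters decouple from it. Thus we replace $S_x$ by $s_x=S_x1_{x\in\mathcal C}$. Put $M=\sigma s$ and $H_0=L+2Ks^2$. The linearized equation of motion for $u=n^x+in^y$ is $H_0u=\omega Mu$. The transverse susceptibility at wave vector $Q+k$ is

$$X(k,z)=\mathbb E\sum_ys_xG(x,y)s_ye^{ik\cdot(y-x)},\qquad G=(H_0-zM)^{-1}.\tag{3}$$

Here $\mathbb E$ is the disorder average, and $x$ is averaged over the two magnetic sublattices.

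When $H_0\ge0$, the operator $A=H_0^{1/2}M^{-1}H_0^{1/2}$ is bounded and self-adjoint on $\ell^2(\mathcal C)$ (compare Ref. [9]). Multiplication by $H_0-zM$ verifies that

$$zG=M^{-1}H_0^{1/2}(A-z)^{-1}H_0^{1/2}M^{-1}-M^{-1}.\tag{4}$$

Since $\sigma s$ averages to zero, it follows that

$$zX(k,z)=\int\frac{\mu_k(d\omega)}{\omega-z}\tag{5}$$

for a positive, even measure $\mu_k$. At positive energies $\mu_k(d\omega)=\omega\,\mathcal S(Q+k,\omega)\,d\omega$, where $\mathcal S$ is the transverse dynamical structure factor.

Our results involve $m=\mathbb Es_0$, $\kappa=2K\,\mathbb Es_0^2$ and three static quantities:

$$\begin{aligned}
\rho(k)=k\cdot\rho k&=\inf_\phi\ \mathbb E\sum_bj_bs_0s_b\,(k\cdot b+\phi_b-\phi_0)^2,\\
\chi&=\sup_\phi\ \mathbb E\Big[2s_0\phi_0-\sum_bj_bs_0s_b\,(\sigma_b\phi_b-\phi_0)^2\Big],\\
v&=\sum_x\sigma_x\,{\rm Cov}(s_0,s_x).
\end{aligned}\tag{6}$$

The trial field $\phi$ is stationary: $\phi_x$ is a fixed bounded function of the disorder as seen from $x$. These quantities are the spin stiffness, the uniform transverse susceptibility and the variance of the net moment, all per site. Without vacancies $v={\rm Var}\,S_0$.

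## III. GROUND STATE

**Theorem 1.** Consider periodic cubic supercells compatible with the AFM state.

(a) Suppose there are no vacancies and

$$(1-\Delta)\Big(\frac53+\frac{3J_1}{|J_2|}\Big)<1.\tag{7}$$

Then the AFM state is the classical ground state for every arrangement of the cations, and it is unique up to symmetry.

(b) Suppose $S=1/2$ and $S=3/2$ both occur, $K=0$ and $\Delta<2/5$. Then, for every $J_2$, the probability that the AFM state is a ground state decays exponentially with the volume.

(c) Suppose vacancies and magnetic ions both occur. If $\Delta\ge1$, the AFM state is a ground state for every arrangement. If $\Delta<1$, the probability that it is a ground state decays exponentially with the volume, for every $J_2$ and $K$.

*Proof.* (a) In each coordinate plane the nearest neighbor bonds form square plaquettes, whose diagonals are $J_2$ bonds. Every bond belongs to two plaquettes. By Eq. (2) it suffices to show that the six bonds of one plaquette give a quadratic form that is positive on nonconstant $u$. This is clear if $J_1'\le0$, so let $J_1'>0$.

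Label the corners cyclically, with 12 and 34 the $J_1$ bonds. Put

$$d_1=u_1-u_2,\quad d_2=u_3-u_4,\quad P=u_1-u_3,\quad P'=u_2-u_4 .$$

With $\alpha=S_1S_2/(S_1S_2+S_3S_4)$ and $d=\alpha d_1+(1-\alpha)d_2$, we have

$$u_1-u_4=d+(1-\alpha)P+\alpha P',\qquad u_3-u_2=d-\alpha P-(1-\alpha)P'.$$

All ratios of moments lie in $[1/3,3]$, so

$$S_1S_4+S_2S_3\le\tfrac53(S_1S_2+S_3S_4),$$

$$(1-\alpha)S_1S_4+\alpha S_2S_3=\frac{S_1S_3(S_2^2+S_4^2)}{S_1S_2+S_3S_4}\le3S_1S_3 .$$

The first inequality is bilinear in $S_1/S_3$ and $S_2/S_4$, so it is checked at their four extreme values. Likewise $\alpha S_1S_4+(1-\alpha)S_2S_3\le3S_2S_4$. Convexity of the square now gives, for any $\tau>0$,

$$\begin{aligned}S_1S_4(u_1-u_4)^2+S_2S_3(u_3-u_2)^2\le{}&\tfrac53(1+\tau)(S_1S_2d_1^2+S_3S_4d_2^2)\\&+3(1+\tau^{-1})(S_1S_3P^2+S_2S_4P'^2).\end{aligned}$$

Under Eq. (7) we can choose $\tau$ with $\frac53(1+\tau)J_1'<J_1$ and $3(1+\tau^{-1})J_1'<|J_2|$. The positive bonds then strictly dominate the negative ones.

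(b) In a cube of side $\ell$, take $S_x=1+\sigma_x/2$ on one of the four simple cubic sublattices and $S_x=1-\sigma_x/2$ on the others. Let $u$ be the indicator of the first sublattice inside the cube. Then

$$\langle u,Lu\rangle=6\ell^3\big(\tfrac34J_1-\tfrac54J_1'\big)+O(\ell^2),$$

which is negative for a fixed large $\ell$. The pattern occurs independently, with positive probability, in each of a family of disjoint cubes.

(c) For $\Delta\ge1$ all $j_b$ are nonnegative. For $\Delta<1$, take a spin whose only magnetic neighbor lies along a $J_1'$ bond. Reversing it lowers the energy. This pattern also occurs independently in disjoint cubes. ∎

Condition (7) holds at $J_2=-15J_1$ and $\Delta=0.5$, the values used in Ref. [6]. By part (c), every probability tabulated there for MgO-HEO tends to zero as the supercell grows. This does not exclude long-range order with local canting, of the kind described by Villain [12].

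## IV. SPIN-WAVE EXCITATIONS

We consider two cases:

- **(A)** There are no vacancies, and Eq. (7) holds.
- **(B)** $\Delta\ge1$, and the probability that a site is magnetic exceeds $1/2$.

In both cases $\rho$ is positive definite and $0<\chi<\infty$. Moreover $v>0$ unless $S_0$ is deterministic. These facts are proved along with the theorem. Define

$$\omega_k^2=\frac{\rho(k)+\kappa}{\chi},\qquad\Gamma_k=\frac{v\,\omega_k\sqrt{\rho(k)}}{32\pi\chi\sqrt{\det\rho}}.\tag{8}$$

**Theorem 2.** In cases (A) and (B) there is $\delta>0$ with the following property. Let $z=\omega_k+\omega_k^2\zeta$, with $\zeta$ in a compact subset of the upper half-plane. Then, uniformly as $(k,K)\to(0,0)$,

$$zX(k,z)=\frac{m^2}{2\chi}\,\frac{1+O(\omega_k^\delta)}{\omega_k-z-i\Gamma_k}.\tag{9}$$

Convergence of Stieltjes transforms implies vague convergence of positive measures. Hence, as a measure in the variable $(\omega-\omega_k)/\omega_k^2$,

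$$\omega\,\mathcal S(Q+k,\omega)\simeq\frac{m^2}{2\pi\chi}\,\frac{\Gamma_k}{(\omega-\omega_k)^2+\Gamma_k^2}.\tag{10}$$

The center of the line is $\omega_k$, with an error $o(\omega_k^2)$. For $K=0$ the half width is

$$\boxed{\ \Gamma_k=\frac{v\,\omega_k^2}{32\pi\sqrt{\chi\det\rho}}\ }\tag{11}$$

in every direction of propagation.

The origin of this result can be described heuristically. Fluctuations of $L$ enter $H_0-zM$ with two gradients and cause Rayleigh scattering. Fluctuations of $M$ enter with a single power of $z$, so they dominate at low energy. On long scales they act as white noise of strength $v$, and the golden rule gives Eq. (8).

A proof must show that strong scattering at short distances only renormalizes $\rho$ and $\chi$. It must also control repeated scattering over the whole lifetime $1/\Gamma_k$. Appendices A and B establish regularity of the disordered network on large scales. Appendix C removes the short distances through an exact flow equation. Appendix D solves the remaining problem.

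We next determine the weight of the continuum. At $k=K=0$ the total mass of $\mu_0$ is

$$\frac{m^2}{\chi_0}:=4\sum_{b:\,\sigma_b=-1}j_b\,\mathbb E\,s_0s_b .$$

Without vacancies, $1/\chi_0=12(|J_2|-J_1')$.

**Corollary.** For $K=0$, $\mu_k$ converges weakly to $\mu_0$ as $k\to0$, and $\mu_0(\{0\})=m^2/\chi$. The Lorentzians at $\pm\omega_k$ therefore exhaust the weight that moves to zero energy. The remaining fraction $1-\chi_0/\chi$ stays at nonzero energies. It is positive unless $S_0$ is deterministic.

*Proof.* By Eq. (4), the moments of $\mu_k$ are trigonometric polynomials in $k$, and the supports are uniformly bounded. This gives weak convergence.

Consider the Hilbert space of square-integrable fields on $\mathcal C$ that are stationary under translations preserving $\sigma$. Comparing moments shows that $\mu_0$ is the spectral measure of $A$ in the vector $L^{1/2}\sigma$. By ergodicity the kernel of $L$ consists of the constants. Orthogonally to them, $Af=0$ requires $L^{1/2}f\propto M$. The kernel of $A$ is therefore spanned by $L^{-1/2}M$, whose squared norm is $\chi$ by Eq. (6). Its overlap with $L^{1/2}\sigma$ is $m$, so the atom is $m^2/\chi$.

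A constant $\phi$ in Eq. (6) gives $\chi\ge\chi_0>0$. Equality requires $L\sigma\propto M$, which means that the exchange field from the opposite sublattice is the same at all sites of $\mathcal C$. This fails when $S_0$ is random. ∎

Finally we set $k=0$ in Theorem 2. The resonance has width $o(K)$ and lies at

$$\omega_0=\sqrt{2K\,\mathbb Es_0^2/\chi}+o(K).\tag{12}$$

This is the spin gap seen at the ordering wave vector.

## V. DISCUSSION

Unequal moments and vacancies produce the same $\omega^2$ damping, in both cases through $v$. The analogy with mass disorder drawn in Ref. [6] therefore does not hold at low energy. The exponent agrees with Ref. [8]. Equation (11) extends that law to concentrated alloys and fixes its coefficient, which involves no vertex factor beyond the static quantities in Eq. (6).

The formula also accounts for the sharp line found in Ref. [6] for Co₀.₃₃Ni₀.₃₃Cu₀.₃₃O, where $v=1/6$. As a rough estimate we use constant trial fields in Eq. (6). They give stiffness eigenvalues $(15.6,15.6,14.5)J_1$ and $\chi_0=1/(174J_1)$. Then $\Gamma\approx4\times10^{-4}\,\omega^2/J_1$, which is only $0.04J_1$ at $\omega=10J_1$.

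Equation (12) replaces the empirical rule that the gap follows the mean moment. Disorder raises $\mathbb Es_0^2$ above $m^2$, and it also raises $\chi$ above $\chi_0$. The rule holds only to the extent that these effects cancel. For the same alloy at $K=0.05J_1$, the first effect alone would move the gap from $4.17J_1$ to $4.51J_1$. The reported value $4.29J_1$ then suggests $\chi\approx1.1\chi_0$, so that about 9% of the energy-weighted intensity near $Q$ lies in the continuum.

The proof of Theorem 2 uses the exchange couplings only through Lemma 1. In case (B) it therefore also applies to couplings that depend on the two species, provided their signs are unchanged.

Our results have limits. They are statements within linear spin-wave theory, asymptotic at low energy, and they do not resolve the structure inside the continuum. They also do not cover vacancies with $\Delta<1$, which includes the MgO-HEO simulation of Ref. [6] at $\Delta=0.5$. In that regime the collinear state is not the ground state of the infinite crystal, and the line shape about the true ground state remains open.

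## VI. CONCLUSION

We have determined the distortions that stabilize collinear order in the FCC model of entropy stabilized oxides. For alloys with random moments, with or without vacancies, we have proved that the long-wavelength spin wave about this state is a Lorentzian. Its energy, width and weight, together with the gap and the weight of the continuum, follow from static properties of the alloy.

## APPENDIX A: THE DISORDERED NETWORK

Let $\nabla u(x)$ be the vector of differences $u(x+b)-u(x)$ over all 18 neighbors. In case (B), attach each site outside $\mathcal C$ by a unit bond to the first neighbor, in a fixed order, that is closer to $\mathcal C$ in graph distance. These bonds form finite trees that carry no moment. They do not change $X$. They do not change $\rho$ or $\chi$ either, because a trial function can be continued as a constant along each tree; square-integrable trial fields are allowed by density.

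In both cases we now have $L=\nabla^*a\nabla$, with bounded, stationary, real symmetric matrices $a(x)\ge0$. In case (A), $a(x)$ is half the sum of the three plaquette forms anchored at $x$. Write $\mathcal E(u;B)=\sum_{x\in B}\nabla\bar u\cdot a\nabla u$, and let $B_\ell(x)$ be the ball of radius $\ell$.

**Lemma 1.** There are $C,c>0$ such that:

(i) Outside an event of probability $Ce^{-\ell^c}$, $s_x$ and $a(x)$ coincide with functions of the moments in $B_\ell(x)$.

(ii) Let $\ell_x$ be the least integer such that $|\nabla u(x)|^2\le\ell_x^4\,\mathcal E(u;B_{\ell_x}(x))$ for all $u$. Then $\mathbb P(\ell_x>\ell)\le Ce^{-\ell^c}$.

*Proof.* Case (A) follows from the proof of Theorem 1(a).

In case (B), each (111) layer is a supercritical site percolation on the triangular lattice, whose threshold is $1/2$. We use three standard facts [13]. Each layer has a unique infinite cluster. Vacant clusters have exponentially decaying diameter, and hence so do the holes of the infinite cluster. A boundary site of a lattice half-plane percolates within it with probability at least some $\vartheta>0$.

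Let $I$ be the union of the infinite clusters of the layers. Outside an event of probability $Ce^{-cn}$, the following hold throughout $B_{n^3}$.

1. All holes have diameter less than $n$. Hence a site connected to distance $n$ within its layer belongs to $I$. By walking around holes, two sites of $I$ in one layer at distance $d$ are joined within distance $d+2n$.
2. Every disc of radius $n^2$ in a layer contains a site of $I$ whose neighbor in the direction $(1,0,0)$ is in $I$. Indeed, the disc contains $cn^2$ sites of $I$ spaced $3n$ apart. Their neighbors independently connect to distance $n$ in the next layer, each with probability at least $\vartheta$.
3. Every site connected to distance $Cn^2$ is connected to $I$ within that distance. To see this, explore its cluster in $n$ nested lattice parallelepipeds, with two edges in the layers and sizes growing in steps of $3n$. Each exit site borders an unexplored half-plane of its layer. It connects there to distance $n$ with conditional probability at least $\vartheta$.

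Thus $\mathcal C$ is the cluster containing $I$, and membership in it is decided within distance $Cn^2$. Every site is within distance $n$ of $\mathcal C$, and neighboring sites are joined in the extended network within distance $Cn^2$. Taking $\ell=n^3$ gives (i). The Cauchy–Schwarz inequality along the joining path gives (ii). ∎

By (i), the sum defining $v$ converges, and $v$ is the limiting variance of $\sum_xM_x$ per site. To see that $v>0$ in case (B), take a sparse sublattice. Select those of its sites $x$ for which $B_3(x)\setminus\{x\}$ is fully magnetic, and condition on all unselected sites. A positive density of the selected sites are surrounded by $\mathcal C$, and they contribute independent terms $\pm S_x$. Hence $v\ge c\,{\rm Var}\,S_0$.

## APPENDIX B: DECAY OF THE EXCHANGE ENERGY

The next lemma follows the compactness method of Avellaneda and Lin [14]. Stronger results for bond percolation on $\mathbb Z^d$ are in Ref. [15].

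**Lemma 2.** There are $\theta\in(0,1/8)$ and $c>0$ such that, outside an event of probability $Ce^{-\ell^c}$, every $u$ with $Lu=0$ in $B_\ell$ satisfies

$$\mathcal E(u;B_{\theta\ell})\le\tfrac14\theta^2\,\mathcal E(u;B_\ell).\tag{B1}$$

*Proof.* **Compactness.** The field $\alpha_y=\sum_x\ell_x^3\,1_{|x-y|\le\ell_x}$ has all moments. Call $B_\ell$ regular if the average of $\alpha^4$ over it is at most $2\mathbb E\alpha^4$. Normalize $u$ so that $\mathcal E(u;B_\ell)\le\ell^3$. On a large regular ball, Lemma 1(ii) and Hölder's inequality give

$$\sum_{B_{\ell/2}}|\nabla u|^{3/2}\le C\Big(\sum_{B_\ell}\alpha^4\Big)^{1/4}\mathcal E(u;B_\ell)^{3/4}\le C\ell^3.$$

After subtracting constants and interpolating, the functions $\ell^{-1}u(\ell\,\cdot)$ are bounded in $W^{1,3/2}(B_{1/2})$, and hence precompact in $L^2(B_{1/2})$. The same estimate in expectation, applied to $k\cdot x+\phi$, gives $|k\cdot b|^2\le C\rho(k)$. So $\rho$ is positive definite.

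**Convergence of the current.** Define the defect

$$d_u=\sum_bb\,(a\nabla u)_b-\rho\,Du,$$

where $Du$ is the difference gradient along the cubic axes. We claim that, almost surely, $d_u(\ell\,\cdot)$ tends weakly to zero along every sequence of normalized solutions with $\ell\to\infty$. Large balls are regular by the ergodic theorem, so we may assume that $\ell^{-1}u(\ell\,\cdot)\to U$ in $L^2$.

Along a minimizing sequence in Eq. (6), $a^{1/2}\nabla(k\cdot x+\phi)$ converges in mean square. The limiting current $\mathcal J=\lim a\nabla(k\cdot x+\phi)$ satisfies $\nabla^*\mathcal J=0$ and $\mathbb E\sum_bb\mathcal J_b=\rho k$. For a smooth cutoff $\psi$, consider

$$\ell^{-3}\sum_x\psi(x/\ell)\,\nabla(k\cdot x+\phi)\cdot a\nabla u .$$

The part containing $\phi$ is $O(1/\ell)$, because $Lu=0$ and $\phi$ is bounded. On the other hand, we may replace $a\nabla(k\cdot x+\phi)$ by $\mathcal J$ with arbitrarily small error. Summation by parts and the ergodic theorem then give the limit $4\int\psi\,k\cdot\rho\nabla U$. This proves the claim.

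**The probability bound.** Fix a smooth averaging kernel and $\delta>0$. Call $x$ good at scale $n$ if the smooth average of $d_u$ over $B_{n/2}(x)$ is at most $\delta\,[n^{-3}\mathcal E(u;B_n(x))]^{1/2}$ for every solution in $B_n(x)$. By the claim we can fix $n$ so that a site is bad with probability at most $\delta$.

Now use Lemma 1 to truncate all dependences at distance $\ell^{1/100}$, and apply the bounded differences inequality. Outside an event of probability $Ce^{-\ell^c}$, the ball $B_\ell$ is regular and its fraction of bad sites is at most $2\delta$. On this event, $d_u$ tested against a smooth function on scale $\ell$ is $O(\delta^{1/3}+n/\ell)$. Here the bad sites are handled by the $L^{3/2}$ bound.

Since $a\nabla u$ is divergence free, every limit $U$ with $\delta\to0$ and $n/\ell\to0$ solves $\nabla\cdot\rho\nabla U=0$. Such a $U$ has bounded gradient near the origin. By compactness, for given $\theta$ we can choose $\delta$ so that, for large $\ell$,

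$$\sum_{B_{3\theta\ell}}|u-{\rm const}|^2\le C\theta^5\ell^5,$$

with $C$ independent of $\theta$. Testing $Lu=0$ against $u-{\rm const}$ times a squared cutoff gives $\mathcal E(u;B_{\theta\ell})\le C\theta^3\ell^3$. Choose $C\theta\le1/4$. ∎

## APPENDIX C: REMOVING THE SHORT DISTANCES

We regularize the resolvent with a mass and measure its sensitivity to single sites, as Gloria and Otto do for static conduction [16].

### 1. Setting

We work on a cubic torus of even side $N$. We replace $s$ and $a$ by their local versions from Lemma 1, with range $r=(\log N)^C$. Call an error *negligible* if it is smaller than every power of $1/N$. Write $Z\prec Z'$ if, for every $\delta>0$, $|Z|\le N^\delta Z'$ outside an event of negligible probability.

Plane waves $e_p$ are normalized, $\int$ denotes the average over the momenta of the torus, and $\bar Z(p)=\mathbb E\langle e_p,Ze_p\rangle$ for an operator $Z$. The symbol $\mathfrak l$ stands for a power of $\log N$.

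Outside an event of negligible probability, the following hold:

- $\ell_x\le r$ for all $x$.
- Equation (B1) holds for all centers and all $r\le\ell\le N/4$.
- $M=\nabla^*\Phi+M_0$, with $|\Phi|\le\mathfrak l$ and a constant $|M_0|\le\mathfrak lN^{-3/2}$.

For the last statement take $\Phi=\nabla(\nabla^*\nabla)^{-1}(M-M_0)$, where $M_0$ is the spatial mean. The kernel of this operator is square summable in three dimensions, so the bounded differences inequality applies. We set resolvents to zero on exceptional events. All quantities are then polynomially bounded, and bounds of the form $\prec$ can be averaged.

Let $\lambda=\Lambda^2$, with $N^{-1/2}\le\Lambda\le1$. Allow complex $z$ and $K$ with $|z|,|K|^{1/2}\le\Lambda/\mathfrak l_0$, where $\mathfrak l_0$ is a sufficiently large power of $\log N$. Define

$$\mathcal H=H_0-zM,\qquad R=(\mathcal H+\lambda)^{-1},\qquad T=\lambda R.$$

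Let $t$ be the Fourier multiplier $\bar T(p)$, and put

$$W=T-t,\qquad\xi=M-\mathbb EM,\qquad W_1=z\lambda^{-1}t\xi t.$$

All these matrices are symmetric.

### 2. Bounds on the massive resolvent

**Lemma 3.** The kernel of $T$ is negligible beyond a distance $\prec1/\Lambda$. Both $(p^2+\lambda)|\bar R(p)|$ and its inverse are $\prec1$. Moreover,

$$\|T\|\prec1,\qquad\|\nabla T\|\prec\Lambda,\qquad\|\nabla T\nabla^*\|\prec\lambda,\tag{C1}$$

$$\|T\|_{2\to\infty}\prec\Lambda^{3/2},\qquad\|\nabla T\|_{2\to\infty}\prec\lambda.\tag{C2}$$

*Proof.* We have $\|\nabla u\|^2\le\mathfrak l\langle u,Lu\rangle$. Summation by parts gives

$$|\langle u',Mu\rangle|\le\mathfrak l\big(\|\nabla u'\|\|u\|+\|u'\|\|\nabla u\|+N^{-3/2}\|u'\|\|u\|\big),\tag{C3}$$

where the norms of $u$ are needed only next to the support of $u'$. Hence

$$\mathcal H+\lambda=(L+\lambda)^{1/2}(1+Z)(L+\lambda)^{1/2},\qquad\|Z\|\le\tfrac14 .$$

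This proves Eq. (C1) and the upper bound on $\bar R$. The lower bound follows from ${\rm Re}\langle e_p,Re_p\rangle\ge c/\langle e_p,(L+\lambda)e_p\rangle$. Conjugation by $e^{c\Lambda|x-x_0|}$ preserves coercivity, which gives the range by the Combes–Thomas argument.

For Eq. (C2) we may assume $\Lambda<1/r$. Let $u=Rf$ with $\|f\|=1$, so that $Lu=f'+zMu$ with $\|f'\|\le C$. Let $\mathcal M$ be the maximum of $\ell^{-1}\mathcal E(u;B_\ell(x))^{1/2}$ over all $x$ and $\theta r\le\ell\le1/\Lambda$. Poincaré's inequality on dyadic balls, together with $\|u\|\le C/\lambda$, gives

$$\|u\|_\infty\le\mathfrak l\Lambda^{-1/2}(\mathcal M+1).$$

Split $u=u_0+u_1$, with $Lu_0=0$ in $B_\ell$ and $u_1$ supported in $B_\ell$. Testing against $u_1$ and using Eq. (C3) gives

$$\mathcal E(u_1)^{1/2}\le\mathfrak l\ell\,[1+|z|\Lambda^{-1}(\mathcal M+1)].$$

By Eq. (B1),

$$\mathcal E(u;B_{\theta\ell})^{1/2}\le\tfrac\theta2\,\mathcal E(u;B_\ell)^{1/2}+2\,\mathcal E(u_1)^{1/2}.$$

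Radii above $\theta/\Lambda$ contribute at most $C$ to $\mathcal M$. Therefore

$$\mathcal M\le\tfrac12\mathcal M+\mathfrak l\,[1+|z|\Lambda^{-1}(\mathcal M+1)].$$

For large $\mathfrak l_0$ this gives $\mathcal M\le\mathfrak l$, and Eq. (C2) follows. ∎

The operator $t$ is an average of translates of $T$, so it obeys the same bounds.

### 3. Fluctuations

Let $Z$ be a Hermitian matrix depending on independent variables $S_y$, and let $Z^y$ be its value after resampling $S_y$. The matrix Efron–Stein inequality [17, Theorem 4.2] states that, for integers $n\ge1$,

$$\mathbb E\,{\rm tr}|Z-\mathbb EZ|^{2n}\le[2(2n-1)]^n\,\mathbb E\,{\rm tr}\,V^n,\qquad V=\tfrac12\sum_y\mathbb E[(Z-Z^y)^2\mid S].$$

Apply it with large $n$ to the Hermitian dilation of a general matrix. This yields $\|Z-\mathbb EZ\|\prec\mathcal V$ whenever $\sum_y(Z-Z^y)^*(Z-Z^y)$ and $\sum_y(Z-Z^y)(Z-Z^y)^*$ have norm $\prec\mathcal V^2$. For symmetric $Z$ these two norms are equal.

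**Lemma 4.** Let $Y$ be a real, even multiplier with $Y\ge c$, with $Y\le C$ for $|p|>\Lambda$, and with $\int_{|p|\le\Lambda}Y^2\prec\Lambda^3$. Then

$$\|YWY\|\prec(|z|\Lambda^{-1/2}+\Lambda)\|Y\|,\qquad\|Y(W-W_1)Y\|\prec\Lambda\|Y\|.\tag{C4}$$

*Proof.* If $Z$ has range $\prec1/\Lambda$, the $\ell^1$ norm of each row is $\prec\Lambda^{-3/2}$ times its $\ell^2$ norm. Splitting $Y$ at $|p|=\Lambda$ gives

$$\|ZY\|_{2\to\infty}\prec\|Z\|_{2\to\infty}.\tag{C5}$$

The mean $\mathbb EW$ only connects $p$ to $p+Q$. One of these momenta is of order one. By Eq. (C1), the matrix element is $\prec\lambda/(\Lambda+\min(|p|,|p+Q|))$. Thus $\|Y(\mathbb EW)Y\|\prec\Lambda\|Y\|$ and $\|\mathbb EW\|_{2\to\infty}\prec\lambda$.

Resampling changes $\mathcal H$ only in $B_r(y)$:

$$T-T^y=\lambda^{-1}T^y\big[\nabla^*\delta a\nabla+2K\delta(s^2)-z\,\delta M\big]T.$$

The same identity holds with $T$ and $T^y$ interchanged on the right. In the variance sum, bound the factor containing $T^y$ by its $2\to\infty$ norm, and sum the factor containing $T$ over $y$. The three terms contribute to $\mathcal V$, respectively,

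$$\lambda^{-1}\|\nabla TY\|_{2\to\infty}\|\nabla TY\|\prec\Lambda\|Y\|,\qquad\Lambda^{3/2}\|Y\|,\qquad|z|\Lambda^{-1/2}\|Y\|.$$

This proves the first bound. In particular, $\|W\|\prec\Lambda^{1/2}$.

Next apply the inequality to a single row of $T$. We have $\|T\delta_x\|\prec\Lambda^{3/2}$. Also $\|\nabla T\delta_x\|\prec\lambda$, because $(L+\lambda)^{-1}(x,x)\prec1$ in three dimensions. Hence

$$\|W\|_{2\to\infty}\prec\lambda^{-1}(\lambda^2+\Lambda\cdot\Lambda^3)\prec\lambda .$$

For $T-W_1$, the term containing $z$ in the resampling identity becomes

$$-z\lambda^{-1}(W^y\,\delta M\,T+t\,\delta M\,W).$$

Its contribution to $\mathcal V$ is $\prec\Lambda^{-1}(\lambda+\Lambda^{3/2}\Lambda^{1/2})\|Y\|$. This proves the second bound. ∎

### 4. Flow equation

Define $\rho_\lambda$ and $\chi_\lambda$ by adding $\lambda\mathbb E\phi_0^2$ to the first functional in Eq. (6) and subtracting it from the second, on the extended network. They converge monotonically to $\rho$ and $\chi$ as $\lambda\to0$. By exponential decay, their values and $\lambda$ derivatives on the torus differ negligibly from those in infinite volume. Put

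$$F_\lambda(p)=1/\bar R(p)-\lambda,\qquad\nu=\frac1{16\pi\sqrt{\det\rho}},\qquad q^2=p^2+|z|^2+|K|.$$

**Lemma 5.** For all momenta of the torus,

$$F_\lambda(p)=\rho_\lambda(p)+\kappa-\chi_\lambda z^2+O_\prec(q^4/\Lambda).\tag{C6}$$

Furthermore,

$$\|\rho_\lambda-\rho\|\prec\lambda,\qquad\chi-\chi_\lambda=v\nu\Lambda+O_\prec(\Lambda^{3/2}).\tag{C7}$$

*Proof.* Since $\partial_\lambda R=-R^2$, we have the exact flow equation

$$\partial_\lambda F_\lambda(p)=\overline{W^2}(p)/t(p)^2.\tag{C8}$$

The symbols have kernels of range $\prec1/\Lambda$. They therefore extend to continuous $p$, with negligible errors in Eq. (C8), and each derivative in $p$ costs a factor $\prec1/\Lambda$ by Bernstein's inequality. By Cauchy's estimate, after enlarging $\mathfrak l_0$, derivatives in $z$ and $K$ cost $1/\Lambda$ and $1/\lambda$.

The function $F_\lambda$ is even in $p$, because $R$ is symmetric. It is even in $z$, because an odd translation reverses $M$. Second order perturbation theory about the constant eigenvector of $L+\lambda$ gives its leading Taylor terms as $\rho_\lambda(p)+\kappa-\chi_\lambda z^2$.

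At $z=K=0$, Lemma 4 gives $\overline{W^2}\prec\lambda$. Two derivatives in $p$ give $\partial_\lambda\rho_\lambda\prec1$. Using a torus with $N\approx1/\lambda$ at each scale, and integrating from zero, gives the first part of Eq. (C7).

For general $z$ and $K$ we have $\overline{W^2}\prec\Lambda$. Let $|p|\le\Lambda$ and $f_\lambda(\tau)=F_\lambda(\tau p,\tau z,\tau^2K)$ for $0\le\tau\le1$. Then

$$\partial_\lambda\partial_\tau^4f_\lambda\prec\Lambda\,(q/\Lambda)^4,\qquad\partial_\tau^4f_1\prec q^4 .$$

Integrating down from $\lambda=1$ gives $\partial_\tau^4f_\lambda\prec q^4/\Lambda$. This is Eq. (C6) for $|p|\le\Lambda$.

For $|p|>\Lambda$, start from the scale $\min(|p|,1)$ and integrate the bound $\partial_\lambda F_\lambda\prec\Lambda p^4/\lambda^2$. This adds $O_\prec(p^4/\Lambda)$. The quadratic coefficients change by only $O_\prec(|p|)$, since their $\lambda$ derivatives are $\prec1/\Lambda$. This proves Eq. (C6).

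Finally, $-\partial_\lambda\chi_\lambda$ is the coefficient of $z^2$ in Eq. (C8) at $p=K=0$. Let $\hat C(p)=v+O_\prec(p^2)$ be the Fourier transform of the covariance of $\xi$. By Lemma 4, $W^2=W_1^2+O_\prec(\Lambda^{3/2})$. Cauchy's estimate then gives

$$-\partial_\lambda\chi_\lambda=\int\hat C(p)\,\bar R(p)^2\big|_{z=K=0}+O_\prec(\Lambda^{-1/2}).$$

By Eq. (C6) and Lemma 3, $\bar R$ differs here from $1/(\rho(p)+\lambda)$ by $O_\prec(\min[\Lambda^{-1},(p^2+\lambda)^{-1}])$. Therefore

$$-\partial_\lambda\chi_\lambda=v\int\frac{d^3p}{4(2\pi)^3}\frac1{(\rho(p)+\lambda)^2}+O_\prec(\Lambda^{-1/2})=\frac{v\nu}{2\Lambda}+O_\prec(\Lambda^{-1/2}).$$

Integration from zero, again with $N\approx1/\lambda$, proves that $\chi<\infty$ and completes Eq. (C7). ∎

## APPENDIX D: PROOF OF THEOREM 2

Put $\varepsilon=\omega_k$ and

$$N\approx\varepsilon^{-6},\qquad\Lambda=\varepsilon^{1-\beta},\qquad\eta=\varepsilon^{1-2\beta},$$

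where $\beta>0$ is a small constant. In this appendix $Z\lesssim Z'$ means $Z\prec\varepsilon^{-C\beta}Z'$, with $C$ independent of $\beta$. We combine a restriction estimate with concentration to close a self-consistent equation, following the strategy of Ref. [11].

### 1. Passage to the torus

Since ${\rm Im}\,z\ge c\varepsilon^2$, the function $(\omega-z)^{-1}$ is approximated on the spectrum of $A$, with negligible error, by a polynomial $\Pi$ of degree $O(\varepsilon^{-3})$. In Eq. (4) this produces the operator $H_0\Pi(M^{-1}H_0)$, whose range is much less than $N$. By Lemma 1, the torus and the infinite crystal give the same $X$ up to negligible error.

The resulting trigonometric polynomial in $k$ is bounded by $C\varepsilon^{-2}$. By Bernstein's inequality, rounding $k$ to a momentum of the torus changes $zX$ by $O(\varepsilon)$. We may thus take $X=\mathbb E\langle se_k,Gse_k\rangle$ on the torus.

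Equation (4) gives $\|G\|\le C\varepsilon^{-3}$ on the magnetic cluster. The attached trees have size at most $\mathfrak l$, and they transfer any source to their roots. Hence $\|G\|\prec\varepsilon^{-3}$ on the whole torus. For $u=Gf$ we also have

$${\rm Im}\,[z\langle f,Gf\rangle]={\rm Im}\,z\;\langle u,H_0u\rangle\ge0.\tag{D1}$$

### 2. Reduction to a linear random potential

Define

$$h(p)=\frac{\rho(p)-\rho(k)}{\rho(p)-\rho(k)+\lambda},\qquad Y=|h+i\eta|^{-1/2}.$$

The set $\{|h|\le\tau\}$ has volume $O(\tau\Lambda^3)$ for small $\tau$. So $Y$ satisfies the hypotheses of Lemma 4, and $\|Y\|\le\eta^{-1/2}$. Lemmas 3 and 5 give $t=1-h+O_\prec(\Lambda)$. It follows that $Y(1-T+i\eta)Y$ differs from a unitary operator by $O_\prec(\varepsilon^\beta)$. Thus $U'=(1-T+i\eta)^{-1}$ satisfies $\|Y^{-1}U'Y^{-1}\|\le2$.

The operator $U=(1-T)^{-1}$ equals $1+\lambda G$. The identity

$$U=U'+i\eta U'^2-\eta^2U'UU'$$

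and the bound on $G$ give $\|Y^{-1}UY^{-1}\|\lesssim1$. By Eq. (C4), $U_1=(1-t-W_1)^{-1}$ exists and

$$\|Y^{-1}(U_1-U)Y^{-1}\|\lesssim\varepsilon^{1/2}.\tag{D2}$$

Now put

$$g=\lambda^{-1}tU_1t=(\tilde F-z\xi)^{-1},\qquad\tilde F=F_\lambda(1+F_\lambda/\lambda).$$

The field $s-m$ has mean zero and dependence range $2r$, so $\mathbb E\|Y(s-m)e_k\|^2\prec1$. Also $t(k)=1+O_\prec(\Lambda)$. Therefore

$$|X-m^2\bar g(k)|\lesssim\varepsilon^{-5/2}.\tag{D3}$$

### 3. Concentration

Lemma 3, Eq. (C5) and the bound on $U_1$ give

$$\|g\|\lesssim\varepsilon^{-3},\quad\|\nabla g\|\lesssim\varepsilon^{-2},\quad\|g\|_{1\to\infty}\lesssim\varepsilon,\quad\|\nabla g\|_{1\to\infty}\lesssim\varepsilon^{3/2}.\tag{D4}$$

We need one more bound. Let $\hat f$ be supported in the shell $|\rho(p)-\rho(k)|\le\tau\lambda$, with $\eta\le\tau\le C$. Then

$$\|f\|_4^4=\int_{p'}\Big|\int_p\hat f(p)\,\hat f(p-p')^*\Big|^2 .$$

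The region $|p'|\le(\tau\lambda)^{1/2}$ contributes at most $C\tau^{3/2}\Lambda^3\|f\|^4$. For larger $p'$, the shell meets its translate inside a slab of thickness $C\tau\lambda/|p'|$, in cross sections of area at most $C\tau\lambda$. The Cauchy–Schwarz inequality then gives the same bound. The momentum mesh $1/N$ is much finer than these scales.

Hence $\|f\|_4\le C\tau^{3/8}\Lambda^{3/4}\|f\|$. Sum over dyadic $\tau$, and use the Hausdorff–Young inequality for $|p|>\Lambda$. This gives $\|tY\|_{2\to4}\lesssim\varepsilon^{5/8}$, and so

$$\|g\|_{1\to4}\lesssim\varepsilon^{-2}\,\varepsilon^{5/8}\,\varepsilon^{3/2}=\varepsilon^{1/8}.$$

Changing $\xi$ in a ball of radius at most $4r$ is a small perturbation, because $|z|\,\|g\|_{1\to\infty}\lesssim\varepsilon^2$. Resampling $S_y$ therefore changes $g(x,x)$ by $O_\prec(\varepsilon\max_{y'\in B_r(y)}|g(x,y')|^2)$. The Efron–Stein inequality bounds the fluctuation of $g(x,x)$ by $\varepsilon\|g\|_{1\to4}^2\lesssim\varepsilon^{5/4}$. With $\gamma=\mathbb Eg(0,0)$ and the last bound in Eq. (D4), we obtain

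$$|g(x,y)-\gamma|\lesssim\varepsilon^{5/4}\qquad(|x-y|\le2r).\tag{D5}$$

We also need the sign of ${\rm Im}\,\gamma$. Since $|{\rm Im}\,t|\prec\min(\Lambda,\lambda/p^2)$, we have $\|Y(t-t^*)\delta_0\|\prec\Lambda^{7/4}$. Together with Eq. (D2), this shows that $g(0,0)$ differs from

$$\lambda^{-1}\|t\delta_0\|^2+\langle t\delta_0,Gt\delta_0\rangle$$

by $\lesssim\varepsilon^{5/4}$. By Eq. (D1), the self-energy $\Sigma=vz^2\gamma$ satisfies

$$|\Sigma|\lesssim\varepsilon^3,\qquad{\rm Im}\,\Sigma\ge-\varepsilon^{13/4-C\beta}.\tag{D6}$$

### 4. Self-consistent equation

By definition,

$$\tilde F(p)\,\bar g(p)-z\,\mathbb E\langle e_p,\xi ge_p\rangle=1.$$

We evaluate the second term by Stein's method for locally dependent variables. Fix $x$. Let $g'$ and $g''$ be the resolvents with $\xi$ set to zero in $B_{2r}(x)$ and $B_{4r}(x)$, respectively. Since $g'$ is independent of $\xi_x$, the resolvent identity gives

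$$\mathbb E\,\xi_x(ge_p)(x)=z\sum_{y\in B_{2r}(x)}\mathbb E\,\xi_x\xi_y\,g'(x,y)\,(ge_p)(y).$$

Replace $g'(x,y)$ by $\gamma$, using Eq. (D5). Replace $ge_p$ by $g''e_p$, which is independent of $\xi_x\xi_y$. Factorize the average, and then restore $ge_p$. The total error is

$$\lesssim\varepsilon^{9/4}\sum_{y\in B_{4r}(x)}\mathbb E|(ge_p)(y)|.$$

Multiply by $z\,e_p(x)^*$ and sum over $x$. The main term is $z^2\gamma\,\hat C(p)\bar g(p)$, and the error is $\lesssim\varepsilon^{13/4}\,\mathbb E\|g\|\lesssim\varepsilon^{1/4}$. The bound on $\nabla g$ allows us to replace $\hat C(p)$ by $v$. Uniformly in $p$, we obtain

$$(\tilde F(p)-\Sigma)\,\bar g(p)=1+O(\varepsilon^{1/4-C\beta}).\tag{D7}$$

### 5. Solution

Put $w=\chi_\lambda z^2-\kappa+\Sigma$ and $D(p)=\rho(p)-w$. For small $\beta$, Eq. (D6) gives ${\rm Im}\,w\ge c\varepsilon^3$ and $|w|\le C\varepsilon^2$. Thus $|D|\ge c\varepsilon^3$ everywhere, and $|D|\ge cp^2$ for $|p|\ge C_1\varepsilon$. By Lemma 5,

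$$F_\lambda-\Sigma=D+O_\prec\big((p^2+\varepsilon^2)^2/\Lambda\big).$$

We compare $1/(\tilde F-\Sigma)$ with

$$\frac1{D(1+D/\lambda)}=\frac1D-\frac1{D+\lambda}$$

in three regions.

- For $|p|\le C_1\varepsilon$, the relative error is $\prec\varepsilon^\beta$, and the integral of the modulus is $\prec\varepsilon$.
- For $C_1\varepsilon\le|p|\le\Lambda^{2/3}$, the relative error is $\prec\Lambda^{1/3}$, and the integral of the modulus is $\prec\Lambda$.
- For $|p|\ge\Lambda^{2/3}$, both functions are $\prec\lambda/p^4$ by Lemma 3, and they contribute $\prec\Lambda^{4/3}$.

By Eq. (D5), $|\gamma-\int\bar g|\lesssim\varepsilon^{5/4}$. We now fix $\beta$ small enough that all the errors above are $\prec\varepsilon^{1+\beta}$. Replacing the momentum sum by an integral gives

$$\gamma=\int_{\mathbb R^3}\frac{d^3p}{4(2\pi)^3}\Big[\frac1D-\frac1{D+\lambda}\Big]+O_\prec(\varepsilon^{1+\beta})=\nu\,(\Lambda+i\sqrt w)+O_\prec(\varepsilon^{1+\beta}).$$

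Insert this in the definition of $w$. By Eq. (C7), the term $v\nu\Lambda z^2$ converts $\chi_\lambda$ into $\chi$, so the cutoff drops out:

$$w=\chi z^2-\kappa+iv\nu z^2\sqrt w+O_\prec(\varepsilon^{3+\beta}).$$

In particular $w=\rho(k)+O(\varepsilon^3)$, and hence $\sqrt w=\sqrt{\rho(k)}+O(\varepsilon^{3/2})$. Using $\chi\varepsilon^2=\rho(k)+\kappa$, we find

$$D(k)=2\chi\varepsilon\Big(\varepsilon-z-i\,\frac{v\nu\varepsilon\sqrt{\rho(k)}}{2\chi}\Big)+O_\prec(\varepsilon^{3+\beta}).$$

The last term in the parentheses is $-i\Gamma_k$. Equations (D3) and (D7) give $X=m^2[1+O_\prec(\varepsilon^\beta)]/D(k)$. This is Eq. (9), with $\delta=\beta/2$. ∎
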